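\documentclass[reqno,a4paper,12pt]{amsart}

\numberwithin{equation}{section}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\one{{\mathbf 1}}

\allowdisplaybreaks

\begin{document}

\title[Convergence subsystems and Bessel truncations]{Kashin's conjecture for systems with Bessel truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kashin conjectured in 1985 that every orthonormal system $\{\phi_n\}_{n\in\N}$ has a convergence subsystem $\{\phi_{n_k}\}_{k\in\N}$ with $n_k\le k^{1+\varepsilon}$. We prove this for a class of systems on which no size or integrability restriction is imposed beyond the $L^2$ normalization. The class contains every orthonormal system with
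$$
\sup_n \|\phi_n\|_1\|\phi_n\|_\infty<\infty,
$$
in any order, and every centered pairwise independent system. More generally, if the truncations of the first $N$ functions have Bessel bound $O(N^\beta)$ for some $\beta<1$, then one can take $n_k\le k^{1/(1-\beta)+\varepsilon}$, and the exponent $1/(1-\beta)$ is optimal. The conjecture for arbitrary orthonormal systems remains open.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{}
A sequence $\{\phi_n\}_{n\in\N}\subseteq L^2([0,1])$ is a \emph{convergence system} if $\sum_n a_n\phi_n$ converges almost everywhere for every $a\in\ell^2$. Menshov showed that an orthonormal system need not have this property; see \cite{KS}. Lewko \cite{Lewko} recently proved that reordering the system does not always restore it. Passing to a subsequence does: by a theorem of Menshov \cite{Menshov} and Marcinkiewicz \cite{Marcinkiewicz}, every orthonormal system has a convergence subsystem $\{\phi_{n_k}\}_{k\in\N}$, $n_1<n_2<\cdots$.

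Bennett \cite{Bennett} asked whether the growth of $n_k$ can be bounded independently of the system. Kashin \cite{Kashin} proved that it can, and conjectured that the right bound is
\begin{equation}\label{eq:kashin}
n_k\le k^{1+\varepsilon},\qquad \varepsilon>0.
\end{equation}
The best published bound for general systems is exponential in $k$ and is due to Karagulyan \cite{Karagulyan}. In the other direction, Bareladze \cite{Bareladze} showed that no bound of the form $o(k\log k)$ is possible.

\subsection{}
Subsystems of polynomial density are available when the functions are uniformly bounded, or bounded in $L^p$ for some $p>2$. They come from the $\Lambda(p)$ selection theorems of Agaev \cite{Agaev} and Bourgain \cite{Bourgain}. Kashin and Limonova \cite{KashinLimonova,Limonova} obtained related estimates for still denser subsystems. These results depend on the size of the functions. For instance, no infinite part of the Haar system is a $\Lambda(p)$ system with $p>2$.

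It is an old theme, going back to Menshov and Olevskii \cite{Olevskii}, to decide how much uniform boundedness matters in the theory of orthogonal series. Liehr, Taylor and Yu \cite{LTY} solved a problem of Olevskii by showing that it does not matter for Gram matrices: every Bessel sequence has the same Gram matrix as a uniformly bounded sequence. Almost everywhere convergence is not determined by the Gram matrix, so this does not transfer the results above to unbounded systems. Our first theorem shows that the size of the functions is nevertheless irrelevant for \eqref{eq:kashin}, provided that each function has essentially one size.

\begin{theorem}\label{thm:main1}
Let $\{\phi_n\}_{n\in\N}\subseteq L^\infty([0,1])$ be an orthonormal system, or any Bessel sequence in $L^2([0,1])$, and put $\kappa_n=\max\{1,\|\phi_n\|_1\|\phi_n\|_\infty\}$. For every $\varepsilon>0$ there are indices $n_1<n_2<\cdots$ with $n_k\le k^{1+\varepsilon}$ such that $\sum_k a_k\phi_{n_k}$ converges almost everywhere whenever
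$$
\sum_k \kappa_{n_k}|a_k|^2<\infty .
$$
In particular, Kashin's conjecture holds for every system with $\sup_n\kappa_n<\infty$.
\end{theorem}

The norms $\|\phi_n\|_\infty$ may grow arbitrarily fast, and nothing is assumed about the way in which the supports overlap. One has $\kappa_n=1$ for every orthonormal system in which each $|\phi_n|$ is constant on its support. The numbers $\kappa_n$ are bounded for all rearrangements of the Haar system, the Franklin system and localized wavelet systems, and for all their subsystems.

\subsection{}
Theorem \ref{thm:main1} is a special case of a result in which orthogonality is replaced by a Bessel condition on truncations.

\begin{definition}\label{def:regular}
Let $0\le\beta\le 1$. A sequence $\{\phi_n\}_{n\in\N}\subseteq L^2([0,1])$ has \emph{Bessel truncations of order $\beta$} if there are a constant $M$, functions $w_n\ge0$ with $\int_0^1 w_n\le M$, and measurable functions $\phi_n^T$, $T>0$, such that
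\begin{equation}\label{eq:R1}
|\phi_n^T|\le T,\qquad |\phi_n^T|^2\le w_n,\qquad |\phi_n-\phi_n^T|\le \frac{w_n}{T},
\end{equation}
and, for all $T>0$, $N\in\N$ and $h\in L^2([0,1])$,
\begin{equation}\label{eq:R2}
\sum_{n=1}^N|\langle h,\phi_n^T\rangle|^2\le MN^\beta\|h\|_2^2 .
\end{equation}
\end{definition}

Every bounded sequence in $L^2$ has Bessel truncations of order $1$: take $\phi_n^T=\phi_n\one_{\{|\phi_n|\le T\}}$ and $w_n=|\phi_n|^2$. The main result of this paper says that any power saving over this trivial bound produces a convergence subsystem of polynomial growth.

\begin{theorem}\label{thm:main2}
Let $\{\phi_n\}_{n\in\N}$ have Bessel truncations of order $\beta$, and let $\beta<\alpha<1$. Let $\Lambda\subseteq\N$ be the random set which contains each $n$ independently with probability $n^{-\alpha}$. Then almost surely there is $C_\Lambda<\infty$ such that
\begin{equation}\label{eq:max}
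\int_0^1\sup_{N}\Big|\sum_{n\in\Lambda,\ n\le N}a_n\phi_n(x)\Big|\,dx\le C_\Lambda\|a\|_2,\qquad a\in\ell^2(\Lambda).
\end{equation}
Consequently, $\{\phi_n\}_{n\in\N}$ has a convergence subsystem with $n_k\le k^{1/(1-\alpha)}$ for all $k$.
\end{theorem}

The threshold $1/(1-\beta)$ for the exponent is optimal. Let $r_j$ be the Rademacher functions and let $\phi_n=r_{\lfloor n^{1-\beta}\rfloor}$. This sequence has Bessel truncations of order $\beta$. A convergence subsystem can repeat each $r_j$ only a bounded number of times, so it satisfies $n_k\gtrsim k^{1/(1-\beta)}$.

Theorem \ref{thm:main2} also applies to functions whose values range over arbitrarily many scales.

\begin{corollary}\label{cor:pairwise}
Let $\{\phi_n\}_{n\in\N}$ be pairwise independent, with mean $0$ and variance $1$. For every $\varepsilon>0$ it has a convergence subsystem with $n_k\le k^{1+\varepsilon}$.
\end{corollary}

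We stress that we do not prove \eqref{eq:kashin} for all orthonormal systems. Truncation can destroy orthogonality, and our argument needs \eqref{eq:R2}. For general systems, Theorem \ref{thm:main2} shows that polynomial growth can fail only if \eqref{eq:R2} fails for every $\beta<1$ and every choice of truncations satisfying \eqref{eq:R1}.

\subsection{}
We outline the proof. The coefficients in \eqref{eq:max} are chosen after $\Lambda$ is known. We reveal a small random sample of them, roughly in order of decreasing size, as in Maurey's empirical method. An entropy count shows that the next index is almost always hard to predict from the earlier ones. At each point $x$ the sampled terms then form a martingale, up to a small error. The time order of this martingale is unrelated to the order of summation, so Doob's inequality does not control the partial sums.

We therefore test the martingale on tails $\{n\ge t\}$. For unbounded functions the relevant values of $t$ depend on $x$ and on terms that are revealed later. The Bessel condition shows that such tests succeed for most $t$, when $t$ is weighted by its local energy. This is a one-sided statement, since a function with a large index may be adapted to all the functions that precede it. Lemma \ref{lem:chaining} is a deterministic chaining argument which shows that one-sided tests suffice. The partitions used in it are built by the reweighting technique of Chazelle and Welzl \cite{ChazelleWelzl}.

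\subsection*{Usage of Large Language Models}
The results and the text of this paper were produced by a large language model. The proofs have not been formalized in a proof assistant.

\section{Proof of Theorem \ref{thm:main1} and Theorem \ref{thm:main2}}

We begin with the setting of Theorem \ref{thm:main2}. Dividing by $\sqrt M$ and treating real and imaginary parts separately, we may assume that $M=1$ and that all functions and coefficients are real. Letting $T\to\infty$ in \eqref{eq:R1} gives $\|\phi_n\|_2\le1$. Put
$$
\eta\coloneqq\frac{\alpha-\beta}{8},\qquad i(n)\coloneqq\lfloor\log_2 n\rfloor,\qquad D_i\coloneqq\{n:i(n)=i\},\qquad [N]\coloneqq\{1,\dots,N\}.
$$
The letter $C$ denotes constants that depend only on $\alpha$ and $\beta$. Intervals of indices or of times are intervals of integers and may be empty. For $a\in\R^N$ let
$$
\|a\|_*\coloneqq\int_0^1\max_{\tau\in[N]}\Big|\sum_{n=\tau}^N a_n\phi_n(x)\Big|\,dx .
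$$

Condition \eqref{eq:R2} enters only through the following dual form of the Menshov--Rademacher inequality.

\begin{lemma}\label{lem:MR}
Let $i\ge1$, $T>0$, $h\in L^2([0,1])$, and let $I(x)$ be an interval depending measurably on $x$. Then
$$
\sum_{n\in D_i}\Big|\int_0^1\phi_n^T(x)\one_{\{n\in I(x)\}}h(x)\,dx\Big|^2\le Ci^2\,2^{\beta i}\|h\|_2^2 .
$$
\end{lemma}

\begin{proof}
Every subinterval of $D_i$ is a disjoint union of dyadic intervals, with at most two of each of the $i+1$ possible lengths. For each length, bound the maximum over the dyadic intervals by the square function and apply \eqref{eq:R2}. This gives
$$
\Big\|\max_I\Big|\sum_{n\in I\cap D_i}c_n\phi_n^T\Big|\Big\|_2\le Ci\,2^{\beta i/2}\|c\|_2 .
$$
The lemma follows by duality.
\end{proof}

The next two lemmas are deterministic. They concern positive measures $\nu_1,\dots,\nu_m$ on $[N]$, where the index $k\in[m]$ is regarded as time. A \emph{region} is a sequence $R=(R_k)_{k\le m}$ of intervals of $[N]$, and its mass is $\nu(R)\coloneqq\sum_k\nu_k(R_k)$. Regions are intersected termwise. To \emph{delete the time $k$} from $R$ means to replace $R_k$ by the empty set. For a set $E\subseteq[N]$ we write $\nu(E)\coloneqq\sum_k\nu_k(E)$.

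A \emph{cut} is one of the points $\frac12,\frac32,\dots,N+\frac12$. A set of cuts which contains the two extreme ones divides $[N]$ into intervals, called its \emph{cells}.

\begin{lemma}[Predictable partitions]\label{lem:lists}
For every $j\ge6$ one can assign to each sequence $\nu_1,\dots,\nu_m$ sets of cuts $L_j(1)\subseteq\dots\subseteq L_j(m)$, containing the two extreme cuts, such that $|L_j(m)|\le2^{7j}$ and $L_j(k)$ is a Borel function of $\nu_1,\dots,\nu_{k-1}$. If $\nu([N])\le1$, these sets have the following properties.
\begin{enumerate}
\item[(a)] If $\tau<t$ lie in the same cell of $L_j(k)$, then $\sum_{k'<k}\nu_{k'}([\tau,t])\le2^{-j}$.
\item[(b)] For $v\in L_{j+1}(m)$ define a region $X^j(v)$ as follows. If $v\in L_{j+1}(k)\setminus L_j(k)$, then $X^j(v)_k$ is the cell of $L_j(k)$ containing $v\pm\frac12$. Otherwise it is empty. One can delete at most $9j$ times from $X^j(v)$ so that its mass becomes at most $2^{-j}$.
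\end{enumerate}
\end{lemma}

\begin{proof}
If $2^{7j}\ge N+1$, let $L_j(k)$ consist of all cuts. Then (a) and (b) are trivial. For smaller $j$ we construct $L_j$ from $L_{j+1}$.

Put $\Delta=4^{-j}$. Divide time into consecutive windows, closing a window at the first time at which the total mass that arrived during it is at least $\Delta$. If $\nu([N])\le1$, there are at most $1/\Delta$ closed windows, possibly followed by an open one of mass less than $\Delta$. A closed window without its last time has mass less than $\Delta$.

Each cut receives weight $1$ when it enters $L_{j+1}$. The set $L_j$ changes only at the first time $k$ of a window, and only for the first $1/\Delta+1$ windows. At such a time we add two groups of cuts, both chosen at quantiles.
\begin{itemize}
\item We add at most $2/\Delta$ cuts so that each cell with more than one point carries at most a fraction $\Delta$ of the measure $\nu_1+\dots+\nu_{k-1}$.
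\item We add at most $\Delta^{-2}$ cuts so that, for each cell, the elements of $L_{j+1}(k)$ in its interior carry at most a fraction $\Delta^2$ of the total weight.
\end{itemize}
When this window closes, call a cell of $L_j(k)$ \emph{heavy} if it received mass more than $\Delta^2$ during the window. We double the weights of the elements of $L_{j+1}(k)$ in the interiors of heavy cells. The total number of cuts is at most
$$
2+(1/\Delta+1)(2/\Delta+\Delta^{-2})\le4\Delta^{-3}\le2^{7j}.
$$

Assume now that $\nu([N])\le1$. In (a), the mass that arrived before the current window is at most $\Delta$, and so is the mass that arrived in the current window before time $k$. This proves (a).

Over all windows there are at most $\Delta^{-2}$ heavy cells, and each increases the total weight by a factor at most $1+\Delta^2$. The total weight therefore never exceeds $e\,2^{7(j+1)}$, and a given cut $v$ is doubled at most $7j+8$ times. Delete from $X^j(v)$ the last time of the window in which $v$ enters $L_{j+1}$, and the last time of each window in which $v$ is doubled. These are at most $7j+9\le9j$ times. Each of these windows, and the open window, now contributes at most $\Delta$. Every other window contributes at most $\Delta^2$. The remaining mass is at most $(7j+11)4^{-j}\le2^{-j}$.
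\end{proof}

For cuts $u<v$ in $L_j(m)$, let $B^j(u,v)$ be the region which equals $(u,v)\cap[N]$ at the times $k$ with $u,v\in L_j(k)$ and is empty before. The \emph{basic regions of level $j\ge 6$} are the full region $([N])_{k\le m}$, the regions $B^j(u,v)$ and the regions $X^j(v)$. We label cuts by the order in which they enter their set, breaking ties from left to right. A label that is never used gives the empty region. In this way the basic regions of level $j$ are indexed by a fixed set with at most $2^{15j}$ elements.

Let $\mathcal R_j$ consist of the intersections of one basic region from each of the levels $6,\dots,j$. For $j<6$ it consists of the full region. Thus $\mathcal R_j\subseteq\mathcal R_{j+1}$, the family $\mathcal R_j$ is indexed by a fixed set with at most $2^{15j^2}$ elements, and for each index the interval $R_k$ depends only on $\nu_1,\dots,\nu_{k-1}$.

Finally, let $\mathcal S(j,h)$ be the family of regions of mass at most $2^{-j}$ which are obtained from a member of $\mathcal R_h$ by deleting at most $9j^2$ times.

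\begin{lemma}[One-sided chaining]\label{lem:chaining}
Assume that $\nu([N])\le1$. Let $\mu_1,\dots,\mu_m$ be real measures on $[N]$ such that $\mu_k(I)^2\le2\nu_k(I)$ for every interval $I$. For a region $R$, a point $t\in[N]$ and a time interval $W$, put
$$
S(R,t,W)\coloneqq\sum_{k\in W}\mu_k(R_k\cap[t,N]).
$$
Let $\Gamma\ge1$. Suppose that for every $j\ge0$ there is a set $E_j\subseteq[N]$ with $1\notin E_j$ and $\nu(E_j)\le2^{-j-15}$ such that
\begin{equation}\label{eq:tests}
|S(R,t,W)|\le\Gamma2^{-j/3}
\end{equation}
for all $R\in\mathcal S(j,j+15)$, all $t\notin E_j$ and all $W$. Then
$$
\max_{\tau\in[N]}\Big|\sum_{k=1}^m\mu_k([\tau,N])\Big|\le C\Gamma .
$$
\end{lemma}

\begin{proof}
Let $K_j$ be the maximum of $|S(R,\tau,W)|$ over $R\in\mathcal S(j,j)$, over all $\tau\in[N]$ and over all $W$, with $K_j=0$ if $\mathcal S(j,j)$ is empty. We claim that
\begin{equation}\label{eq:recursion}
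K_j\le C\Gamma2^{-j/3}+3\sum_{i\ge j+15}K_i .
\end{equation}
The Cauchy--Schwarz inequality gives $K_j\le(2m2^{-j})^{1/2}$, so $K^*\coloneqq\sup_j2^{j/3}K_j$ is finite. Since $3\sum_{i\ge15}2^{-i/3}<\frac12$, the claim implies $K^*\le C\Gamma+K^*/2$. The full region belongs to $\mathcal S(0,0)$, and the lemma follows.

To prove \eqref{eq:recursion}, fix $R\in\mathcal S(j,j)$, $\tau$ and $W$, and put $h=j+15$. Let $G_1\supsetneq G_2\supsetneq\cdots$ be the successive cells of $L_h(k)$ containing $\tau$, and let $k_s$ be the time at which $G_s$ appears. The region $B_s$ which equals $G_s$ for $k\ge k_s$ and is empty before is a basic region of level $h$. Let $s$ be the first index with $\nu(B_s)\le2^{-h}$ and put $k^*=k_s$. If there is no such index, put $k^*=m+1$. We split $W$ into $W'=W\cap[1,k^*)$ and $W''=W\cap[k^*,m]$.

\emph{The times in $W''$.} Assume that $W''$ is nonempty. Let $v$ be the right cut of $G_s$ and let $B'=B^h(v,N+\frac12)$, which is taken to be empty if $v=N+\frac12$. Then
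$$
S(R,\tau,W'')=S(R\cap B_s,\tau,W'')+S(R\cap B',1,W'').
$$
Here $R\cap B_s\in\mathcal S(h,h)$, and $R\cap B'$ is empty or belongs to $\mathcal S(j,h)$. Hence
$$
|S(R,\tau,W'')|\le K_h+\Gamma2^{-j/3}.
$$

\emph{The times in $W'$.} Assume that $W'$ is nonempty. By the choice of $k^*$, the cell of $L_h(k^*-1)$ containing $\tau$ has $\nu$-mass greater than $2^{-h}$. It therefore contains a point $t\notin E_j$, and $|S(R,t,W')|\le\Gamma2^{-j/3}$. If $t=\tau$, we are done. Otherwise it remains to estimate
\begin{equation}\label{eq:between}
\sum_{k\in W'}\mu_k(R_k\cap I),\qquad I\coloneqq[\min\{\tau,t\},\max\{\tau,t\}).
\end{equation}

For $k\in W'$, let $d(k)$ be the largest $i\ge h$ such that none of the sets $L_h(k),\dots,L_i(k)$ separates $\tau$ from $t$. This is a nonincreasing function of $k$, so the sets $W_i=\{k\in W':d(k)=i\}$ are intervals. If $W_i$ is nonempty, then at its first time some cut $v\in L_{i+1}$ separates $\tau$ from $t$. For all $k\in W_i$ we then have $v\in L_{i+1}(k)\setminus L_i(k)$ and $I\subseteq X^i(v)_k$.

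Let $X$ be obtained from $X^i(v)$ by the deletions in Lemma \ref{lem:lists}(b), and call the deleted times that lie in $W_i$ \emph{exceptional}. Since $9j^2+9i\le9i^2$, we have $R\cap X\in\mathcal S(i,i)$. The contribution to \eqref{eq:between} of the other times in $W_i$ has absolute value
$$
|S(R\cap X,\tau,W_i)-S(R\cap X,t,W_i)|\le2K_i .
$$

It remains to treat the exceptional times. The last time of $W'$ contributes at most $(2\nu(R))^{1/2}\le2^{(1-j)/2}$. For any other $k\in W'$, Lemma \ref{lem:lists}(a) gives $\nu_k(I)\le2^{-d(k+1)}$. At most $9i+1$ exceptional times satisfy $d(k+1)=i$. Together the exceptional times contribute at most
$$
2^{(1-j)/2}+\sum_{i\ge h}(9i+1)2^{(1-i)/2}\le C2^{-j/3}.
$$
This proves \eqref{eq:recursion}.
\end{proof}

We now prove the maximal inequality for indices that are revealed one at a time, each being hard to predict from the past. For $k\in\N$ and $n\in[N]$ put
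$$
l(k)\coloneqq\Big\lfloor\frac{k-1}{N}\Big\rfloor,\qquad c_k(n)\coloneqq\big(i(n)2^{-l(k)}\big)^{1/2}.
$$
The index $0$ will mean that nothing is selected. We set $c_k(0)=0$ and $e_0=0$, and write $e_1,\dots,e_N$ for the standard basis of $\R^N$.

\begin{proposition}\label{prop:adapted}
Let $\zeta_1,\dots,\zeta_m$ be random variables with values in $\{0\}\cup[N]$, adapted to a filtration $(\mathcal F_k)$ on a finite probability space. Suppose that $p_k(n)\coloneqq\P(\zeta_k=n\mid\mathcal F_{k-1})$ satisfies
\begin{equation}\label{eq:spread}
p_k(n)\le N^{-1}2^{-(\beta+4\eta)i(n)}\one_{\{l(k)<4i(n)\}},\qquad n\in[N],
\end{equation}
and that $\E\sum_kc_k(\zeta_k)^2\le1$. Then
$$
\E\Big\|\sum_{k=1}^mc_k(\zeta_k)e_{\zeta_k}\Big\|_*\le C .
$$
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a martingale.} For an integer $0\le b\le4/\eta$, call a pair $(k,i)$ \emph{admissible} if
\begin{equation}\label{eq:class}
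l(k)<4i,\qquad b\eta i\le l(k)<(b+1)\eta i .
\end{equation}
By the triangle inequality we may fix $b$ and replace $\zeta_k$ by $0$ whenever $(k,i(\zeta_k))$ is not admissible. For each $i$ there are at most $4iN$ admissible pairs $(k,i)$. Lemma \ref{lem:MR} and \eqref{eq:spread} give
\begin{equation}\label{eq:bessel}
\sum_{n\in D_i\cap[N]}p_k(n)\Big|\int_0^1\phi_n^T\one_{\{n\in I(x)\}}h\,dx\Big|^2\le\frac{Ci^2}{N}\,2^{-4\eta i}\|h\|_2^2 .
\end{equation}

For $\theta>0$ and $2\le n\le N$, write $c=c_k(n)$ and define the following functions of $x$:
$$
z_k^\theta(n)\coloneqq c\,\phi_n^{T}\quad\text{with }T=\frac{\min\{1,\sqrt\theta\}}{c},\qquad m_k(n)\coloneqq\min\{1,c^2w_n\}.
$$
For $n=1$, which is never selected, set both equal to $0$. For fixed $k$ and $\theta$, the level $T$ is constant on each $D_i$. By \eqref{eq:R1},
$$
|z_k^\theta(n)|\le\sqrt\theta,\qquad z_k^\theta(n)^2\le m_k(n),\qquad |z_k^1(n)-z_k^\theta(n)|\le\frac{2m_k(n)}{\sqrt\theta}.
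$$
Define measures on $[N]$, depending on the sample point $\omega$ and on $x$, by
\begin{align*}
\mu_k^\theta(\{n\})&\coloneqq\big(\one_{\{\zeta_k=n\}}-p_k(n)\big)z_k^\theta(n),\\
\nu_k(\{n\})&\coloneqq\big(\one_{\{\zeta_k=n\}}+p_k(n)\big)m_k(n),
\end{align*}
and put $\mu_k=\mu_k^1$. Then $\E\int_0^1\nu([N])\,dx\le2$, and for every set $I$,
\begin{equation}\label{eq:mu}
|\mu_k^\theta(I)|\le2\sqrt\theta,\qquad \mu_k^\theta(I)^2\le2\nu_k(I),\qquad |\mu_k(I)-\mu_k^\theta(I)|\le\frac{2\nu_k(I)}{\sqrt\theta}.
\end{equation}

Since $|c_k(n)\phi_n-z_k^1(n)|\le c_k(n)^2w_n$, replacing each selected term by $z_k^1(\zeta_k)$ changes the expectation that we want to estimate by at most $1$. Next we bound the compensator. Linearize the maximum by a measurable choice of $\tau(x)$ and of a sign $h(x)$. The Cauchy--Schwarz inequality and \eqref{eq:bessel} then give
\begin{multline*}
\int_0^1\max_\tau\Big|\sum_k\sum_{n\ge\tau}p_k(n)z_k^1(n)\Big|\,dx\\
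\le\Big(\sum_{k,n}p_k(n)c_k(n)^2\Big)^{1/2}\Big(C\sum_ii^32^{-4\eta i}\Big)^{1/2}.
\end{multline*}
The right-hand side has expectation at most $C$. It therefore suffices to bound the integral of
$$
F(\omega,x)\coloneqq\max_\tau\Big|\sum_k\mu_k([\tau,N])\Big|
$$
with respect to $\P\otimes\lambda$, where $\lambda$ is Lebesgue measure. This will follow once we show that
\begin{equation}\label{eq:tail}
(\P\otimes\lambda)\big(F>C(r+1)^22^{r/2}\big)\le C2^{-r},\qquad r=0,1,2,\dots
\end{equation}

\emph{Step 2: the tests.} Fix $r$. At each $(\omega,x)$ construct the families $\mathcal R_j$ from the measures $2^{-r}\nu_k$. For $j\ge0$ put
$$
\theta=2^{r-j},\qquad J=(j+r+15)^2,\qquad A=\lceil41/\eta\rceil .
$$
A \emph{test} consists of a sign and an index of a region $R\in\mathcal R_{j+15}$. There are at most $2^{16J}$ tests. For a test and a point $t\in[N]$, let
$$
y_k\coloneqq\pm\frac{\mu_k^\theta(R_k\cap[t,N])}{4\sqrt\theta},\qquad Z_k\coloneqq\prod_{k'\le k}(1+y_{k'}).
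$$
We have $|y_k|\le\frac12$. For fixed $x$ the interval $R_k$ is $\mathcal F_{k-1}$-measurable, so $(Z_k)$ is a positive martingale with $Z_0=1$. Let $E_j=E_j(\omega,x)$ be the set of those $t$ for which some test satisfies $\max_kZ_k\ge2^{(A+20)J}$.

Suppose that $t\notin E_j$, and let $R'$ be obtained from $R\in\mathcal R_{j+15}$ by deleting at most $9j^2$ times, with $\nu(R')\le\theta$. By \eqref{eq:mu}, the increments associated with $R$ satisfy $\sum_ky_k^2\le\frac94j^2+\frac18$. Using $\ln(1+y)\ge y-y^2$ for $|y|\le\frac12$, and both signs, we see that all partial sums of the $y_k$ are at most $CJ$ in absolute value. Omitting the deleted times changes these sums by at most $\frac92j^2$. The last inequality in \eqref{eq:mu} now gives
$$
\Big|\sum_{k\in W}\mu_k(R'_k\cap[t,N])\Big|\le CJ\sqrt\theta\le C(r+1)^2\,2^{r/2}\,2^{-j/3}
$$
for every time interval $W$. This is \eqref{eq:tests} for the measures $2^{-r/2}\mu_k$ and $2^{-r}\nu_k$, with $\Gamma=C(r+1)^2$. We will prove that
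\begin{equation}\label{eq:bad}
(\P\otimes\lambda)\big(1\in E_j\ \text{ or }\ \nu(E_j)>2^{-J}\big)\le C2^{-J}.
\end{equation}
The sum of these bounds over $j\ge 0$ is at most $C2^{-r}$, and the set where $\nu([N])>2^r$ has measure at most $2^{1-r}$. Outside these sets Lemma \ref{lem:chaining} applies, and \eqref{eq:tail} follows.

\emph{Step 3: proof of \eqref{eq:bad}.} For each $x$, the maximal inequality for positive martingales shows that $E_j$ contains a point $t<2^{AJ}$ with probability at most
$$
2^{AJ}\,2^{16J}\,2^{-(A+20)J}\le2^{-J}.
$$

Now let $t\ge2^{AJ}$, so that $s\coloneqq i(t)\ge AJ$. Put
$$
\rho_t\coloneqq\min\{w_t,2^{(b+1)\eta s}\},\qquad\text{so that}\quad \|\rho_t\|_1\le1,\quad\|\rho_t\|_2^2\le2^{(b+1)\eta s}.
$$
Fix a test. At each $x$, stop $Z_k$ when it first reaches $2^{20J}$, and denote the stopped martingale by $\widetilde Z_k$. Then $\widetilde Z_k\le2^{20J+1}$. Define
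$$
Y_k\coloneqq1+\int_0^1\widetilde Z_k\,\rho_t\,dx .
$$
This is a martingale with $Y_k\ge1$, $Y_0\le2$ and $|Y_k-Y_{k-1}|\le\frac12Y_{k-1}$. Its increment is $g(\zeta_k)-\sum_np_k(n)g(n)$, where $g(0)=0$ and
$$
g(n)=\pm\frac{1}{4\sqrt\theta}\int_0^1z_k^\theta(n)\one_{\{n\in R_k\cap[t,N]\}}h\,dx .
$$
Here $h=\widetilde Z_{k-1}\rho_t$ on the set where the process has not been stopped, and $h=0$ elsewhere.

Only the blocks $D_i$ with $i\ge s$ contribute, and this is the reason for using one-sided tests. If $i\ge s$ and $(k,i)$ is admissible, then \eqref{eq:class} gives
$$
c_k(n)^2\|\rho_t\|_2^2\le i\,2^{-b\eta i}\,2^{(b+1)\eta s}\le i\,2^{\eta i},\qquad n\in D_i .
$$
By \eqref{eq:bessel} and $\theta^{-1}\le2^J$, the conditional variance of $Y_k-Y_{k-1}$ is at most the deterministic number
$$
V_k\coloneqq\frac{C2^{41J}}{N}\sum_{\substack{i\ge s\\(k,i)\text{ admissible}}}i^32^{-3\eta i}.
$$
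Since $\eta s\ge41J$,
$$
\sum_kV_k\le C2^{41J}\sum_{i\ge s}i^42^{-3\eta i}\le C2^{41J}2^{-2\eta s}\le C2^{-\eta s}.
$$
Let $p=\lceil\eta s\rceil$. The inequality $(1+y)^p\le1+py+2^py^2$ for $|y|\le1$, together with $Y_{k-1}\ge1$, yields
$$
\E(Y_k^p\mid\mathcal F_{k-1})\le(1+2^pV_k)Y_{k-1}^p .
$$
Hence $\E Y_m^p\le2^p\exp(2^p\sum_kV_k)\le C2^p$. With $C_1=2^{1+4/\eta}$ we obtain
$$
\P(Y_m>C_1)\le C2^{-4s}.
$$

There are $2^s$ points in $D_s$ and at most $2^{16J}\le2^s$ tests. Summing over $s\ge AJ$, we find an event $\Omega_0$ with $\P(\Omega_0)\ge1-C2^{-J}$ on which $Y_m\le C_1$ for all tests and all $t\ge2^{AJ}$. If $t\in E_j$, then $\widetilde Z_m\ge2^{20J}$ for some test. Thus, on $\Omega_0$,
$$
\int_0^1\rho_t\one_{\{t\in E_j\}}\,dx\le C_12^{-4J},\qquad t\ge2^{AJ}.
$$
If $(k,s)$ is admissible, then $c_k(t)^{-2}\le2^{(b+1)\eta s}$ and therefore $m_k(t)\le c_k(t)^2\rho_t$. It follows that
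$$
\nu(\{t\})\le\sigma_t\rho_t,\qquad\sigma_t\coloneqq\sum_k\big(\one_{\{\zeta_k=t\}}+p_k(t)\big)c_k(t)^2 .
$$
The numbers $\sigma_t$ do not depend on $x$, and $\E\sum_t\sigma_t\le2$. Consequently,
$$
\E\Big[\one_{\Omega_0}\int_0^1\nu\big(E_j\cap[2^{AJ},N]\big)\,dx\Big]\le2C_12^{-4J}.
$$
Markov's inequality completes the proof of \eqref{eq:bad}.
\end{proof}

We are now ready to pass from adapted indices to arbitrary coefficients on $\Lambda$. Below, $D(\cdot\,\|\,\cdot)$ denotes relative entropy and $\mathcal I(\cdot\,;\cdot)$ denotes mutual information, both with natural logarithms.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $i_0=\lceil1/\eta\rceil$, fix $N\ge 2^{i_0}$, and put $U=\{2^{i_0},\dots,N\}$. Until the last paragraph we write $\Lambda$ for $\Lambda\cap U$. Let $K<\infty$ be the least constant such that
$$
\E\|a\|_*\le K\big(\E\|a\|_2^2\big)^{1/2}
$$
for every function $a=a(\Lambda)$ whose value is a nonnegative vector supported in $\Lambda$. We show that $K\le C$.

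Fix such a function with $\E\|a\|_2^2=1$. For $l\ge0$ let
$$
A_l\coloneqq\big\{n\in\Lambda:\ l<4i(n),\ \ i(n)2^{-l-1}<a_n^2\le i(n)2^{-l}\big\},
$$
and let $\bar a$ be the restriction of $a$ to $\bigcup_lA_l$. Every other coordinate satisfies $a_n\ge1$ or $a_n^2\le i(n)2^{-4i(n)}$. Hence
\begin{equation}\label{eq:leftover}
\E\|a-\bar a\|_*\le\E\|a\|_2^2+\sum_i\sqrt i\,2^{-i}\le C .
\end{equation}

\emph{Sampling.} Put $\gamma=\eta/80$ and $m=4N\,i(N)$. Conditionally on $\Lambda$, let $\xi_1,\dots,\xi_m$ be independent, with
$$
\P(\xi_k=n\mid\Lambda)=\frac{\gamma}{N}\cdot\frac{a_n}{c_k(n)}\le\frac\gamma N,\qquad n\in A_{l(k)},
$$
and with $\xi_k=0$ otherwise. Let $\mathcal F_k$ be generated by $\xi_1,\dots,\xi_k$, and define
$$
q_k(n)\coloneqq\P(n\in\Lambda\mid\mathcal F_{k-1}),\qquad H_k\coloneqq\big\{n\in U:q_k(n)>2^{-(\beta+4\eta)i(n)}\big\}.
$$
Let $\zeta_k=\xi_k$ if $\xi_k\notin H_k$, and $\zeta_k=0$ otherwise. Since $\P(\xi_k=n\mid\mathcal F_{k-1})\le q_k(n)/N$, condition \eqref{eq:spread} holds. Moreover, $\E\sum_kc_k(\zeta_k)^2\le\sqrt2\gamma\le1$. Conditional independence gives
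$$
\bar a=a'+\frac1\gamma\,\E\Big(\sum_kc_k(\zeta_k)e_{\zeta_k}\,\Big|\,\Lambda\Big),
$$
where $a'$ vanishes outside $\bigcup_lA_l$ and
$$
a_n'=\frac{a_n}{N}\sum_{k:\,l(k)=l}\P(n\in H_k\mid\Lambda),\qquad n\in A_l .
$$
The vector $a'$ is again a nonnegative function of $\Lambda$ supported in $\Lambda$. By \eqref{eq:leftover}, Jensen's inequality and Proposition \ref{prop:adapted},
\begin{equation}\label{eq:bootstrap}
\E\|a\|_*\le C+K\big(\E\|a'\|_2^2\big)^{1/2}.
\end{equation}

\emph{The entropy count.} From the definitions of $a'$ and $A_l$,
\begin{equation}\label{eq:residual}
\E\|a'\|_2^2\le\frac1N\sum_k2^{-l(k)}\,\E\sum_{n\in H_k}i(n)q_k(n).
\end{equation}
The relative entropy of a Bernoulli variable of mean $q$ with respect to one of mean $\delta$ is at least $q\ln(q/\delta)-q$. For $n\in H_k$, $q=q_k(n)$ and $\delta=n^{-\alpha}$, we have $\ln(q/\delta)\ge4\eta\, i(n)\ln2\ge\eta\, i(n)+1$. Relative entropy with respect to a product measure dominates the sum of the relative entropies of the marginals. Therefore
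\begin{equation}\label{eq:infolower}
\eta\,\E\sum_{n\in H_k}i(n)q_k(n)\le\mathcal I(\Lambda;\xi_1,\dots,\xi_{k-1}).
\end{equation}

For an upper bound, let $Q$ be the probability measure on $\{0\}\cup U$ with $Q(n)=\gamma/(Nn^2)$ for $n\in U$. Then $Q(0)\ge1-\gamma/N$. Let $P_k$ be the law of $\xi_k$ given $\Lambda$, and write $l=l(k)$. Since $\ln n^2\le3i(n)\le6\cdot2^la_n^2$ for $n\in A_l$,
$$
D(P_k\,\|\,Q)\le\frac\gamma N\Big(\sum_{n\in A_l}\ln n^2+2\Big)\le\frac\gamma N\Big(6\cdot2^l\sum_{n\in A_l}a_n^2+2\Big).
$$
The mutual information in \eqref{eq:infolower} is at most the expected relative entropy of $P_1\otimes\dots\otimes P_{k-1}$ with respect to any fixed probability measure. Taking the product of copies of $Q$, we get
$$
\mathcal I(\Lambda;\xi_1,\dots,\xi_{k-1})\le\gamma\sum_{l\le l(k)}\Big(6\cdot2^l\,\E\sum_{n\in A_l}a_n^2+2\Big).
$$
Combining this with \eqref{eq:residual} and \eqref{eq:infolower} gives
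$$
\E\|a'\|_2^2\le\frac\gamma\eta\sum_{l\ge0}2^{1-l}\Big(6\cdot2^l\,\E\sum_{n\in A_l}a_n^2+2\Big)\le\frac{20\gamma}{\eta}=\frac14 .
$$
Now \eqref{eq:bootstrap} implies $K\le C+K/2$, and so $K\le C$, uniformly in $N$.

\emph{Conclusion.} Let $C_{\Lambda,N}$ be the best constant in \eqref{eq:max} for vectors supported in $\Lambda\cap\{2^{i_0},\dots,N\}$. Choose an extremal unit vector for each $\Lambda$ and split it into its positive and negative parts. A partial sum is a difference of two tails, so $\E\,C_{\Lambda,N}\le4K\le C$. These constants increase with $N$, and their limit is therefore finite almost surely. Restoring the finitely many indices below $2^{i_0}$ proves \eqref{eq:max}. Applying \eqref{eq:max} to the tails of $a$ shows that the series converges almost everywhere.

By the strong law of large numbers, $|\Lambda\cap[N]|\sim N^{1-\alpha}/(1-\alpha)$ almost surely. Hence the $k$-th element of $\Lambda$ is at most $k^{1/(1-\alpha)}$ for all $k$ larger than some $k_0$. After adding $1,\dots,k_0$ to $\Lambda$, this bound holds for every $k$.
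\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Put $\psi_n=\phi_n/\sqrt{\kappa_n}$ and $w_n=\|\psi_n\|_\infty|\psi_n|$, so that $\int_0^1w_n\le1$. Define
$$
\psi_n^T\coloneqq
\begin{cases}
\psi_n,&\|\psi_n\|_\infty\le T,\\
0,&\|\psi_n\|_\infty>T.
\end{cases}
$$
These functions satisfy \eqref{eq:R1}. Each $\psi_n^T$ is $\phi_n$ multiplied by a number in $[0,1]$, so \eqref{eq:R2} holds with $\beta=0$. Apply Theorem \ref{thm:main2} to $\{\psi_n\}_{n\in\N}$ with $\alpha=\varepsilon/(1+\varepsilon)$, and use the coefficients $\sqrt{\kappa_{n_k}}\,a_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pairwise}]
Let $\phi_n^T$ be the function $\phi_n\one_{\{|\phi_n|\le T/2\}}$ minus its mean. Since $\phi_n$ has mean $0$ and variance $1$, the subtracted mean has modulus at most $\min\{T/2,1,2/T\}$. Thus \eqref{eq:R1} holds with $w_n=2(|\phi_n|^2+1)$. For fixed $T$ the functions $\phi_n^T$ are centered, pairwise independent and of $L^2$ norm at most $1$. They are therefore orthogonal and satisfy \eqref{eq:R2} with $\beta=0$. Theorem \ref{thm:main2} with $\alpha=\varepsilon/(1+\varepsilon)$ gives the result.
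\end{proof}

\begin{thebibliography}{10}

\bibitem{Agaev}
I.~Agaev.
\newblock Lacunary subsets of orthonormal sets.
\newblock {\em Anal. Math.}, 11(4):283--301, 1985.

\bibitem{Bareladze}
G.~Bareladze.
\newblock On convergence subsystems of orthonormal systems.
\newblock {\em Georgian Math. J.}, 1(3):235--242, 1994.

\bibitem{Bennett}
G.~Bennett.
\newblock Lectures on matrix transformations of $\ell^p$ spaces.
\newblock In {\em Notes in Banach Spaces}, pages 39--80. University of Texas Press, Austin, 1980.

\bibitem{Bourgain}
J.~Bourgain.
\newblock Bounded orthogonal systems and the {$\Lambda(p)$}-set problem.
\newblock {\em Acta Math.}, 162:227--245, 1989.

\bibitem{ChazelleWelzl}
B.~Chazelle and E.~Welzl.
\newblock Quasi-optimal range searching in spaces of finite {VC}-dimension.
\newblock {\em Discrete Comput. Geom.}, 4:467--489, 1989.

\bibitem{Karagulyan}
G.~A. Karagulyan.
\newblock On the selection of a convergence subsystem with logarithmic density from an arbitrary orthonormal system.
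\newblock {\em Math. USSR-Sb.}, 64(1):41--56, 1989.

\bibitem{Kashin}
B.~S. Kashin.
\newblock On the choice of a subsystem of convergence in a given orthonormal system.
\newblock {\em Russian Math. Surveys}, 40(2):215--216, 1985.

\bibitem{KashinLimonova}
B.~S. Kashin and I.~V. Limonova.
\newblock Weakly lacunary orthogonal systems and properties of the maximal partial sum operator for subsystems.
\newblock {\em Trudy Mat. Inst. Steklova}, 311:164--182, 2020.

\bibitem{KS}
B.~S. Kashin and A.~A. Saakyan.
\newblock {\em Orthogonal Series}, volume~75 of {\em Translations of Mathematical Monographs}.
\newblock American Mathematical Society, Providence, RI, 1989.

\bibitem{Lewko}
M.~Lewko.
\newblock On {K}olmogorov's rearrangement problem and {G}arsia's conjecture.
\newblock {\em arXiv preprint arXiv:2609.18491}, 2026.

\bibitem{LTY}
L.~Liehr, M.~A. Taylor, and P.~Yu.
\newblock Grothendieck's theorem for {B}essel sequences.
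\newblock {\em arXiv preprint arXiv:2608.12280}, 2026.

\bibitem{Limonova}
I.~V. Limonova.
\newblock Dense weakly lacunary subsystems of orthogonal systems and maximal partial sum operator.
\newblock {\em Sb. Math.}, 214(11):1560--1584, 2023.

\bibitem{Marcinkiewicz}
J.~Marcinkiewicz.
\newblock Sur la convergence des s\'eries orthogonales.
\newblock {\em Studia Math.}, 6:39--45, 1936.

\bibitem{Menshov}
D.~Menchoff.
\newblock Sur la convergence et la sommation des s\'eries de fonctions orthogonales.
\newblock {\em Bull. Soc. Math. France}, 64:147--170, 1936.

\bibitem{Olevskii}
A.~M. Olevskii.
\newblock {\em Fourier Series with Respect to General Orthogonal Systems}.
\newblock Springer-Verlag, New York--Heidelberg, 1975.

\end{thebibliography}

\end{document}
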